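\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pind}{\mathbf{i}}
\newcommand{\jac}{\mathbf{r}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\un}{\mathsf{n}}
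\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\br}[2]{[\![#1,#2]\!]}

\begin{document}

\title[The Zelevinsky classification for metaplectic covers]
{A short proof of the Zelevinsky classification for metaplectic covers of the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan, Lapid and Zou classified by multisegments the genuine irreducible representations of the Kazhdan--Patterson covers of $\GL_r$ over a non-archimedean local field.
We give a short and complete proof of their theorem, in which a representation is identified by the largest word in its cuspidal Jacquet modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Zelevinsky showed that the irreducible representations of the groups $\GL_r(F)$, for a non-archimedean local field $F$, are indexed by multisets of segments of cuspidal representations \cite{Zel}.
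Later proofs, which also apply to inner forms, were given by M\'inguez and S\'echerre \cite{MS} and by Lapid, M\'inguez and Tadi\'c \cite[Appendix A]{LM}.

Kaplan, Lapid and Zou extended the classification to the metaplectic covers of Kazhdan and Patterson \cite{KP}.
Their proof \cite{KLZ} is the only one that we know of, and it underlies recent work such as \cite{GWZ}.
It has three steps.
The first constructs an associative tensor product functor by means of special subgroups and Lagrangian induction.
The second evaluates the residue of an intertwining operator.
The third, which is only sketched, adapts the arguments of \cite{LM,MS,Zel}.

Our aim is to prove the same theorem (Theorem \ref{thm: main}) more simply, for all these covers and all $F$.
We assume two commutator formulas and the general theory of finite central extensions, as recalled in \S\ref{sec: prelim} and \S\ref{sec: pole}.
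No result of \cite{KLZ} is used.
Each of the three steps is replaced by a shorter one.

The first obstacle is that the blocks of a Levi subgroup do not commute in the cover.
We form tensor products of \emph{irreducible} representations only.
As in the work of Kable, Mezo and Takeda \cite{Kab,Mez,Tak}, they are characterized by restriction to a subgroup of finite index; see also \cite[\S2]{GWZ}.
What has to be controlled is the multiplicities in their Jacquet modules.
We observe that a suitably normalized restriction map is exactly multiplicative, because the two sides are proportional vectors of the same length (Proposition \ref{prop: tensor}).
This makes Heisenberg groups, equivalences of categories and associativity constraints unnecessary.

The second obstacle is to show that $\rho\times\rho\abs{\det}^s$ is reducible for some $s>0$ when $\rho$ is cuspidal.
Like Olshanski \cite{Ols} and \cite[\S6]{KLZ}, we write the intertwining operator as an integral over $\GL_r(F)$.
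However, we only need to know that it has a pole.
On a well-chosen vector the integrand is the squared absolute value of a matrix coefficient, times $\abs{\det}^s$, and the pole comes from a geometric series (Lemma \ref{lem: pole}).

For the classification itself we record the cuspidal Jacquet modules of a representation as a sum of words.
A unitarity argument, whose idea we take from \cite[Appendix A]{LM}, shows that these sums satisfy the Serre relations (\S\ref{sec: unitary}).
The relations force the largest word to be a non-increasing concatenation of segments, and these segments are the parameter of the representation (\S\ref{sec: class}).
Shuffle products and largest words are familiar in the theory of Hecke algebras and quantum groups, through the work of Grojnowski--Vazirani \cite{GV}, Lalonde--Ram \cite{LR}, Leclerc \cite{Lec} and Kleshchev--Ram \cite{KR}.
We apply their method directly to the covering groups and prove the few combinatorial facts that it requires.
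The composition series of a product of two linked segments is never needed, and the Zelevinsky and Langlands forms of the theorem come out of a single argument.

\section{Notation and preliminaries} \label{sec: prelim}

\subsection{The covering groups}

The field $F$ may have any characteristic.
Let $\mathfrak o$ be its ring of integers, $\varpi$ a uniformizer and $q=\abs{\varpi}^{-1}$.
Fix $n\ge1$ such that the group $\mu_n$ of $n$-th roots of unity in $F$ has $n$ elements.
The group $A=F^\times/F^{\times n}$ is finite, and the Hilbert symbol $(\cdot,\cdot)_n$ is a perfect pairing $A\times A\to\mu_n$.
Let $X$ be the group of characters of $A$.

Fix an integer $c_0$ and put $\kappa=2c_0+1$.
Let $G_r$ be the Kazhdan--Patterson extension of $\GL_r(F)$ by $\mu_n$ with twisting parameter $c_0$.
We regard $\det$ and $\nu=\abs{\det}$ as functions on $G_r$.
For a composition $\beta=(r_1,\dots,r_k)$ of $r$, let $G_\beta\subset G_r$ be the preimage of the block diagonal subgroup of type $\beta$, and write $g_1,\dots,g_k$ for the blocks of the image of $g\in G_\beta$.
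By \cite[Theorem 11]{BLS}, the inclusions of the blocks lift to embeddings $j_i:G_{r_i}\to G_\beta$ that are the identity on $\mu_n$, and
\begin{equation} \label{eq: blocks}
[j_i(g),j_l(h)]=(\det g,\det h)_n^{\kappa}\qquad(i\ne l).
\end{equation}
Moreover (see \cite[Lemma 3.9]{Tak}), if $z\in G_r$ lies over $\lambda I_r$, then
\begin{equation} \label{eq: scalars}
[z,g]=(\lambda,\det g)_n^{r\kappa-1}\qquad(g\in G_r).
\end{equation}
Thus the center $Z(G_r)$ is the preimage of the scalars $\lambda$ with $\lambda^{r\kappa-1}\in F^{\times n}$.
It contains the preimage $Z_r^\circ$ of $F^{\times n}I_r$ with finite index, which we denote by $d_r$.

Unipotent radicals of parabolic subgroups lift uniquely to $G_r$ \cite[Appendix I]{MW}, \cite[\S2]{KS}.
By uniqueness, the lifts are compatible with conjugation and with the maps $j_i$.

\subsection{Representations}

Fix a faithful character $\epsilon$ of $\mu_n$.
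All representations are complex, smooth, of finite length and genuine, that is, $\mu_n$ acts by $\epsilon$.
Passing to the contragredient $\pi^\vee$ or to the complex conjugate $\bar\pi$ inverts $\epsilon$.
This is harmless, since $\epsilon$ is arbitrary.
For $\pi\in\Irr(G_\beta)$, let $\omega_\pi$ be the character by which $Z(G_r)$ acts.

If $\gamma$ refines $\beta$, let $\pind_\gamma^\beta$ and $\jac_\gamma^\beta$ be normalized parabolic induction and the normalized Jacquet functor between $G_\gamma$ and $G_\beta$, taken with respect to block upper triangular matrices.
We drop the superscript if $\beta=(r)$.
The following facts are special cases of results on arbitrary finite central extensions of reductive groups.
For the first two see \cite[\S2]{BZ2} and \cite[\S3]{KS}.

\begin{enumerate}[label=(G\arabic*)]
\item \label{G: functors}
Irreducible representations are admissible, and unitarizable representations are semisimple.
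The functors $\pind$ and $\jac$ are exact and transitive, preserve finite length, and satisfy Frobenius reciprocity and the geometric lemma \cite[2.12 and 5.2]{BZ2}.
Induction commutes with the contragredient and preserves unitarizability.

\item \label{G: cusp}
The matrix coefficients of a cuspidal representation are compactly supported modulo the center.
An irreducible cuspidal subquotient of a representation is both a quotient and a subrepresentation of it.
In particular, a properly induced representation has no cuspidal subquotient.

\item \label{G: pairing}
(Casselman's pairing; \cite[I.4.1]{Wal}, \cite[\S2.2]{Li}.)
For a representation $\pi$ of $G_r$, the Jacquet module of $\pi^\vee$ for the opposite parabolic subgroup is $(\jac_\beta\pi)^\vee$.
Suppose that $\beta=(t,r-t)$ and that $a\in Z(G_\beta)$ lies over $\diag(\varpi^nI_t,I_{r-t})$.
Then for $j\gg0$,
\[
\langle\pi(a^j)v,v^\vee\rangle=q^{-jnt(r-t)/2}\,\langle(\jac_\beta\pi)(a^j)\bar v,\bar v^\vee\rangle,
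\]
where $\bar v$ and $\bar v^\vee$ are the images of $v$ and $v^\vee$ in the two Jacquet modules.

\item \label{G: criterion}
(Casselman's criterion; \cite[Theorem 3.4]{BJ}, \cite[\S2.3]{Li}.)
Let $\pi\in\Irr(G_r)$ have unitary central character.
If for each $0<t<r$ the eigenvalues of the above element $a$ on $\jac_{(t,r-t)}\pi$ have absolute value less than $1$, then $\pi$ is square-integrable modulo the center, and hence unitarizable.
\end{enumerate}

\section{Clifford theory and the metaplectic tensor product} \label{sec: tensor}

\subsection{Twists}

Fix $\beta=(r_1,\dots,r_k)$.
Let $H_\beta$ be the kernel of the surjection $G_\beta\to A^k$, $g\mapsto(\det g_i)_i$, and write $H_r=H_{(r)}$.
The character group of $G_\beta/H_\beta$ is $X^k$.
It contains $X$ diagonally, as the characters $\chi\circ\det$.
The orbit $[\pi]$ of $\pi\in\Irr(G_\beta)$ under twisting by $X$ is called its \emph{weak equivalence class}.

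\begin{lemma} \label{lem: twist}
Let $\pi\in\Irr(G_\beta)$ and $\chi\in X^k$.
Then $\pi\chi\simeq\pi$ if and only if $\chi$ is trivial on $Z(G_r)$.
The $X^k$-orbit of $\pi$ is $[\pi]$, and $\pi'\mapsto\omega_{\pi'}$ is a bijection from $[\pi]$ onto the $d_r$ characters of $Z(G_r)$ that agree with $\omega_\pi$ on $Z_r^\circ$.
\end{lemma}

\begin{proof}
The condition on $\chi$ is clearly necessary.
Assume that it holds, and write $\chi(g)=\prod_i\epsilon((a_i,\det g_i)_n)$ with $a_i\in A$.
Then $\prod a_i^{r_i}$ is orthogonal to the kernel of $\lambda\mapsto\lambda^{r\kappa-1}$ on $A$, so it equals $b^{r\kappa-1}$ for some $b\in A$.
Put $\lambda_i=b^\kappa a_i^{-1}$, so that $\prod\lambda_i^{r_i}=b$.
Choose representatives in $F^\times$ and let $z$ lie over $\diag(\lambda_1I_{r_1},\dots,\lambda_kI_{r_k})$.
By \eqref{eq: blocks} and \eqref{eq: scalars},
\[
[z,g]=\prod_i(b^\kappa\lambda_i^{-1},\det g_i)_n=\prod_i(a_i,\det g_i)_n\qquad(g\in G_\beta).
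\]
Hence $\pi\chi$ is the conjugate of $\pi$ by $z$, and is isomorphic to $\pi$.

The map $\det:Z(G_r)/Z_r^\circ\to A$ is injective, because $\lambda^r=\lambda^{r\kappa-1}=1$ in $A$ implies $\lambda=1$.
So $X$ already surjects onto the characters of $Z(G_r)/Z_r^\circ$.
The remaining assertions follow.
\end{proof}

By Clifford theory (\cite[2.9]{BZ1}, \cite[\S2]{GK}), the restriction of $\pi\in\Irr(G_\beta)$ to $H_\beta$ is a multiple of the sum over one $G_\beta$-orbit in $\Irr(H_\beta)$, and every orbit occurs.
Since $\Ind_{H_\beta}^{G_\beta}(\pi|_{H_\beta})=\bigoplus_{\chi\in X^k}\pi\chi$, Lemma \ref{lem: twist} shows that $\Hom_{H_\beta}(\pi,\pi')$ has dimension $\abs A^k/d_r$ if $[\pi]=[\pi']$, and is zero otherwise.
In particular, weak equivalence classes correspond bijectively to $G_\beta$-orbits in $\Irr(H_\beta)$.

Consider the Euclidean space with orthonormal basis $\Irr(H_\beta)$.
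For a representation $\pi$ of $G_\beta$, let $\res\pi$ be $\sqrt{d_r}$ times the sum of the composition factors of $\pi|_{H_\beta}$.
For irreducible $\pi$ and $\pi'$ we have just shown that
\begin{equation} \label{eq: orth}
(\res\pi,\res\pi')=\begin{cases}\abs A^k&\text{if }[\pi]=[\pi'],\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Tensor products}

By \eqref{eq: blocks}, $j_i(G_{r_i})$ centralizes $j_l(H_{r_l})$ for $l\ne i$.
So $H_\beta$ is the product of the groups $H_{r_i}$ with their subgroups $\mu_n$ identified.
Given $\pi_i\in\Irr(G_{r_i})$, we may therefore form the representation $\sigma=\pi_1|_{H_{r_1}}\otimes\dots\otimes\pi_k|_{H_{r_k}}$ of $H_\beta$.
The group $Z_r^\circ$ acts on $\sigma$ by a character.
Its extensions to $Z(G_r)$ are called \emph{compatible} with the $\pi_i$.

\begin{proposition} \label{prop: tensor}
For each compatible $\omega$ there is a unique $\pi\in\Irr(G_\beta)$ with $\omega_\pi=\omega$ and $\Hom_{H_\beta}(\pi,\sigma)\ne0$.
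We denote it by $(\pi_1\otimes\dots\otimes\pi_k)_\omega$.
Every irreducible representation of $G_\beta$ has this form, and $([\pi_1],\dots,[\pi_k])\mapsto[\pi]$ is a bijection.
Moreover,
\begin{equation} \label{eq: res}
\res\pi=\res\pi_1\otimes\dots\otimes\res\pi_k.
\end{equation}
\end{proposition}

\begin{proof}
The irreducible representations of $H_\beta$ are admissible, so they are the tensor products of irreducible representations of the $H_{r_i}$ \cite[2.16]{BZ1}.
The group $G_{r_i}$ moves only the $i$-th factor.
Hence a $G_\beta$-orbit in $\Irr(H_\beta)$ is the same as a tuple of $G_{r_i}$-orbits in $\Irr(H_{r_i})$.
Together with Lemma \ref{lem: twist}, this proves everything except \eqref{eq: res}.
The two sides of \eqref{eq: res} are positive multiples of the same orbit sum, and both have length $\abs A^{k/2}$ by \eqref{eq: orth}.
\end{proof}

The tensor product of \cite[\S4]{KLZ} has, by construction, the two properties that characterize $\pi$.
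So it agrees with ours on irreducible representations.

The characterization shows that the tensor product commutes with contragredients, complex conjugation and twists by characters of the $\det g_i$, with the evident change of $\omega$.
If the $\pi_i$ are unitarizable then so is $\pi$: average an $H_\beta$-invariant inner product over $G_\beta/H_\beta$.
Next, two embeddings of $G_{r_i}$ that lift the same block inclusion and fix $\mu_n$ differ by a homomorphism $\GL_{r_i}(F)\to\mu_n$.
Therefore
\begin{equation} \label{eq: lifts}
\text{all such embeddings agree on }H_{r_i}.
\end{equation}
It follows that conjugation by a matrix which permutes the blocks permutes the factors of $(\pi_1\otimes\dots\otimes\pi_k)_\omega$ and leaves $\omega$ unchanged.

We identify weak equivalence classes in $\Irr(G_\beta)$ with $k$-tuples of classes.
For any representation $\Pi$, let $[\Pi]$ be the formal sum of the tuples of its composition factors.
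Tuples are multiplied by concatenation.

\begin{corollary} \label{cor: jacquet}
Let $\pi=(\pi_1\otimes\dots\otimes\pi_k)_\omega$ and $\gamma=(\gamma_1,\dots,\gamma_k)$, where $\gamma_i$ is a composition of $r_i$.
Then $[\jac_\gamma^\beta\pi]=[\jac_{\gamma_1}\pi_1]\cdots[\jac_{\gamma_k}\pi_k]$.
\end{corollary}

\begin{proof}
The unipotent radical that defines $\jac_\gamma^\beta$ lies in $H_\beta$.
Its normalized coinvariants give an exact functor from representations of $H_\beta$ to those of $H_\gamma$, which commutes with ordinary tensor products.
Apply this functor to \eqref{eq: res}.
As $d_r$ does not depend on the composition of $r$, we get
$\res\jac_\gamma^\beta\pi=\bigotimes_i\res\jac_{\gamma_i}\pi_i$.
Now expand both sides using \eqref{eq: res} for each composition factor.
The vectors attached to distinct tuples are linearly independent by \eqref{eq: orth}, so we may compare coefficients.
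\end{proof}

\section{Parabolic induction and words}

\subsection{Formal characters}

For irreducible $\pi_i$ put
\[
(\pi_1\times\dots\times\pi_k)_\omega=\pind_\beta(\pi_1\otimes\dots\otimes\pi_k)_\omega.
\]
This depends only on $\omega$ and the classes $[\pi_i]$, so we allow classes as factors.
Changing $\omega$ twists the product by an element of $X$.
We omit $\omega$ when it does not matter, as in questions of reducibility.

Let $\CC$ be the set of weak equivalence classes of irreducible cuspidal representations of the groups $G_r$, $r\ge1$.
We call its elements \emph{letters}, and $r$ the \emph{degree} of the letter.
The degree of a word is the sum of the degrees of its letters.
For $f$ in the free algebra $\mathbb Q\langle\CC\rangle$, let $f(u)$ be the coefficient of the word $u$, and extend this linearly in $u$.
Inequalities are meant coefficientwise.
The shuffle product $u*v$ is the sum of all interleavings of $u$ and $v$, counted with multiplicity.
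We put $(x_1\cdots x_l)^\vee=x_l^\vee\cdots x_1^\vee$.

By Corollary \ref{cor: jacquet}, a tensor product is cuspidal if and only if its factors are.
So the class of an irreducible cuspidal representation of $G_\gamma$ is a word.

\begin{definition}
The \emph{formal character} of a representation $\pi$ of $G_\beta$ is
\[
\ch\pi=\sum_\gamma\sum_\sigma[\sigma]\in\mathbb Q\langle\CC\rangle,
\]
where $\gamma$ runs over the refinements of $\beta$ and $\sigma$ over the cuspidal composition factors of $\jac_\gamma^\beta\pi$, with multiplicity.
The words that occur in it are the \emph{words of $\pi$}.
\end{definition}

The formal character is additive in exact sequences and invariant under twisting by $X$.
It is non-zero if $\pi\ne0$.
Hence a subrepresentation of $\pi$ with the same formal character as $\pi$ is all of $\pi$.

\begin{lemma} \label{lem: ch}
Let $\pi_i\in\Irr(G_{r_i})$ and let $\pi$ be a representation of $G_r$.
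\begin{enumerate}
\item \label{ch: tensor}
$\ch(\pi_1\otimes\dots\otimes\pi_k)_\omega=\ch\pi_1\cdots\ch\pi_k$.
\item \label{ch: local}
If $u_i$ is a word of degree $r_i$, then $\ch\pi(u_1\cdots u_k)=\sum\prod_i\ch\tau_i(u_i)$, the sum being over the composition factors $(\tau_1\otimes\dots\otimes\tau_k)_\omega$ of $\jac_\beta\pi$.
\item \label{ch: shuffle}
$\ch(\pi_1\times\dots\times\pi_k)_\omega=\ch\pi_1*\dots*\ch\pi_k$.
More generally, inducing $(\pi_1\otimes\dots\otimes\pi_k)_\omega$ to an intermediate group $G_\alpha$ shuffles the $\ch\pi_i$ within each block of $\alpha$ and concatenates the results.
\item \label{ch: dual}
$\ch(\pi^\vee)=(\ch\pi)^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{ch: tensor} follows from Corollary \ref{cor: jacquet}, and part \ref{ch: local} from part \ref{ch: tensor} and transitivity.
For part \ref{ch: shuffle}, the geometric lemma filters $\jac_\gamma^\alpha\pind_\beta^\alpha$ by functors of the form $\pind\circ w\circ\jac$.
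By \ref{G: cusp}, only those in which the induction is trivial contribute cuspidal factors.
As $\gamma$ varies, these are indexed by a refinement of $\beta$ together with a permutation $w$ of its blocks, where $w$ preserves each block of $\alpha$ and keeps the order within each block of $\beta$.
Conjugation by $w$ permutes the letters accordingly.
Part \ref{ch: dual} follows from \ref{G: pairing} after conjugating by the permutation that reverses the blocks.
\end{proof}

If $\pi$ is a non-zero subrepresentation of $(\tau_1\times\dots\times\tau_k)_\omega$, then $\jac_\beta\pi$ surjects onto $(\tau_1\otimes\dots\otimes\tau_k)_\omega$ by Frobenius reciprocity.
Therefore
\begin{equation} \label{eq: sandwich}
\ch\tau_1\cdots\ch\tau_k\ \le\ \ch\pi\ \le\ \ch\tau_1*\dots*\ch\tau_k.
\end{equation}
We refer to an application of the next lemma as \emph{cutting} a word into the pieces $u_i$.
Empty pieces are ignored.

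\begin{lemma} \label{lem: cut}
Let $u_1\cdots u_k$ be a word of $\pi\in\Irr(G_r)$.
Then $\pi\hookrightarrow(\tau_1\times\dots\times\tau_k)_{\omega_\pi}$ for some irreducible $\tau_i$ whose words are rearrangements of $u_i$.
If no letter occurs in two different pieces, then
\begin{equation} \label{eq: disjoint}
\ch\pi(v_1\cdots v_k)=\prod_i\ch\tau_i(v_i)\quad\text{for all rearrangements $v_i$ of $u_i$.}
\end{equation}
\end{lemma}

\begin{proof}
The word is the class of a cuspidal composition factor $\sigma$ of some $\jac_\gamma\pi$, and $\sigma$ is a quotient by \ref{G: cusp}.
Let $\beta$ be the list of degrees of the $u_i$.
We get a non-zero map $\jac_\beta\pi\to\pind_\gamma^\beta\sigma$.
Let $(\tau_1\otimes\dots\otimes\tau_k)_{\omega_\pi}$ be an irreducible quotient of its image.
The words of $\tau_i$ are as claimed by Lemma \ref{lem: ch}, and Frobenius reciprocity gives the embedding.
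Under the last hypothesis, the two bounds in \eqref{eq: sandwich} agree at $v_1\cdots v_k$.
\end{proof}

In particular, an irreducible $\pi$ with a word $x_1\cdots x_l$ embeds in $(x_1\times\dots\times x_l)_{\omega_\pi}$.
So all its words have the same multiset of letters, which we call the \emph{content} of $\pi$.
Since Jacquet functors and permutations of blocks preserve the action of $Z(G_r)$, the characters compatible with $\pi_1,\dots,\pi_k$ depend only on their total content.

\subsection{Adjacent letters}

Two distinct letters $x,y$ are \emph{adjacent} if $x\times y$ is reducible.
An irreducible representation that has both words $xy$ and $yx$ embeds in $x\times y$ and in $y\times x$, and equals both by its formal character.
So adjacency is symmetric.
An irreducible representation of content $\{x,y\}$ has formal character $xy$ or $yx$ if $x,y$ are adjacent, and $xy+yx$ if they are not.
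Adjacency is preserved by $x\mapsto x^\vee$ and by $x\mapsto x\nu^s$.

\begin{lemma} \label{lem: order}
Suppose that two adjacent letters occur once each in the content of an irreducible $\pi$, and are consecutive in one of its words.
Then they appear in the same order in all words of $\pi$.
\end{lemma}

\begin{proof}
Cut that word just before and just after the pair.
The factor attached to the pair has a single word.
Now use the upper bound in \eqref{eq: sandwich}.
\end{proof}

A \emph{chain} is a word whose letters are distinct and whose consecutive letters are adjacent.

\begin{corollary} \label{cor: chain}
Let $u=x_1\cdots x_l$ be a chain and $\omega$ a compatible character.
There is a unique irreducible representation $S(u)_\omega$ with central character $\omega$ that has $u$ as a word.
It satisfies
\[
\ch S(u)_\omega=u,\qquad S(u)_\omega^\vee\simeq S(u^\vee)_{\omega^{-1}}.
\]
It is the socle of $(x_1\times\dots\times x_l)_\omega$ and the cosocle of $(x_l\times\dots\times x_1)_\omega$.
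\end{corollary}

\begin{proof}
The word $u$ has coefficient $1$ in $x_1*\dots*x_l$, and by \eqref{eq: sandwich} it is a word of every non-zero subrepresentation of $(x_1\times\dots\times x_l)_\omega$.
So the socle is irreducible, and uniqueness follows from Lemma \ref{lem: cut}.
By Lemma \ref{lem: order}, $x_i$ comes before $x_{i+1}$ in every word of the socle, so $u$ is its only word.
The rest follows by taking contragredients.
\end{proof}

\section{Existence of a reducibility point}

The purpose of this section is to prove the following analogue of a result of Olshanski \cite{Ols}.

\begin{proposition} \label{prop: exist}
Every letter $x$ is adjacent to $x\nu^s$ for some $s>0$.
\end{proposition}

After a twist we may assume that $x=[\rho]$, where $\rho$ is a unitary cuspidal representation of $G_r$.

\subsection{A pole of the intertwining operator} \label{sec: pole}

Let $M=G_{(r,r)}$ and $H=H_{(r,r)}$.
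For $h\in\Mat_r(F)$, let $\un^+(h)$ and $\un^-(h)$ be the canonical lifts to $G_{2r}$ of
$\left(\begin{smallmatrix}I&h\\0&I\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}I&0\\h&I\end{smallmatrix}\right)$.
Let $U$ be the image of $\un^+$ and $P=MU$.
The element $w_0=\un^+(-I)\un^-(I)\un^+(-I)$ lies over $\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$, so it exchanges the two blocks of $M$.

For a unitary representation $\pi$ of $M$, put $\pi^{w_0}(g)=\pi(w_0gw_0^{-1})$ and
\[
I(\pi,s)=\pind_{(r,r)}\bigl(\pi\cdot\abs{\det g_1/\det g_2}^{s/2}\bigr).
\]
By restriction to the preimage $K$ of $\GL_{2r}(\mathfrak o)$, we realize all the $I(\pi,s)$ on one space $V$.
We write $f_s\in I(\pi,s)$ for the function corresponding to $f\in V$.
The intertwining operator
\[
J(\pi,s):I(\pi,s)\to I(\pi^{w_0},-s),\qquad (J(\pi,s)f)(g)=\int_{\Mat_r(F)}f_s(w_0\un^+(h)g)\,dh,
\]
converges absolutely for $\Re s\gg0$ after pairing with any vector of $\pi^\vee$.
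It continues meromorphically, in the sense that there is a non-zero entire function $b$ such that $b(s)J(\pi,s)f$ is entire for all $f\in V$ \cite[Th\'eor\`eme 2.4.1]{Li}.

\begin{lemma} \label{lem: pole}
For some compatible $\omega$, the operator $J((\rho\otimes\rho)_\omega,s)$ has a pole at $s=0$.
\end{lemma}

\begin{proof}
The unitary representation $\Pi=\Ind_H^M(\rho|_{H_r}\otimes\rho|_{H_r})$ is a finite direct sum of representations $(\rho\otimes\rho)_\omega$, by Proposition \ref{prop: tensor}.
So it suffices to find a pole of $J(\Pi,s)$.

We first rewrite the integral as in \cite[\S6.3]{KLZ}.
For $h\in\GL_r(F)$ with a lift $\tilde h\in G_r$, put $\jmath=j_1(\tilde h)$ and $m(h)=w_0\jmath^{-1}w_0^{-1}\jmath$.
This element does not depend on the lift and lies over $\diag(h,h^{-1})$.
We have
\begin{equation} \label{eq: cell}
w_0\un^+(h^{-1})=w_0\jmath^{-1}\un^+(I)\jmath=(w_0\jmath^{-1}w_0^{-1})\,\un^+(-I)\un^-(I)\,\jmath\ \in\ U\,m(h)\,\un^-(h).
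\end{equation}

Take a unit vector $v_0$ of $\rho$ and let $\phi(h)=\abs{(\rho(\tilde h)v_0,v_0)}^2$.
Let $v\in\Pi$ be supported on $H$, with $v(1)=v_0\otimes v_0$.
If $\det h\notin F^{\times n}$, then $m(h)\notin H$ and $(\Pi(m(h))v,v)=0$.
If $\det h\in F^{\times n}$, then $m(h)=j_2(\tilde h)^{-1}j_1(\tilde h)$ by \eqref{eq: lifts}, so that $(\Pi(m(h))v,v)=\phi(h)$.

Choose $f$ such that $f_s$ is supported on $P\un^-(\Mat_r(\mathfrak o))$ and equals $v$ on $\un^-(\Mat_r(\mathfrak o))$.
Let $\Omega=\{h\in\Mat_r(\mathfrak o):\det h\in F^{\times n}\}$.
We substitute $h^{-1}$ for $h$ in the integral and use \eqref{eq: cell}.
The measure becomes $\abs{\det h}^{-r}d^\times h$, and the normalization of induction contributes $\abs{\det h}^r$.
Hence for $\Re s\gg0$,
\[
\bigl((J(\Pi,s)f)(1),v\bigr)=\int_\Omega\abs{\det h}^s\phi(h)\,d^\times h
=\frac1{1-q^{-nrs}}\int_{\Omega\smallsetminus\varpi^n\Omega}\abs{\det h}^s\phi(h)\,d^\times h,
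\]
since $\phi(\varpi^nh)=\phi(h)$.
By \ref{G: cusp}, $\phi$ has compact support on $\Omega\smallsetminus\varpi^n\Omega$.
So the last integral is entire, and it is positive at $s=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: exist}}

What remains is the usual complementary series argument (cf.\ \cite[\S1.11]{Zel}).
Let $\pi=(\rho\otimes\rho)_\omega$ be as in Lemma \ref{lem: pole} and let $l\ge1$ be the order of the pole.
The limit $J^*$ of $s^lJ(\pi,s)$ at $0$ is a non-zero intertwining operator.
So $f\mapsto(J^*f)(1)$ induces a non-zero $M$-map $\jac_{(r,r)}I(\pi,0)\to\pi^{w_0}$.
This map kills the functions supported in the open cell $Pw_0U$, because for them the integral defining $(J(\pi,s)f)(1)$ is over a fixed compact set and is entire.
As $\pi$ is cuspidal, only the open and the closed cell contribute to the geometric lemma.
Hence $(J^*f)(1)=Tf(1)$ for a non-zero $M$-map $T:\pi\to\pi^{w_0}$, which must be an isomorphism.
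Thus
\[
R(s)=s^l\,T^{-1}J(\pi,s):I(\pi,s)\to I(\pi,-s)
\]
is a meromorphic family of intertwining operators with $R(0)=\mathrm{id}$.

For real $s$, the inner product $(f,f')=\int_K(f(g),f'(g))\,dg$ on $V$ pairs $I(\pi,s)$ invariantly with $I(\pi,-s)$.
So, away from the poles,
\[
B_s(f,f')=(R(s)f,f')+(f,R(s)f')
\]
is an invariant Hermitian form on $I(\pi,s)$.
For $t\ge0$, let $B'_t$ be the leading coefficient of the Laurent expansion of $B_s$ at $s=t$.
It is a non-zero invariant Hermitian form on $I(\pi,t)$, and $B'_0=B_0$ is positive definite.

Suppose that $I(\pi,t)=x\nu^{t/2}\times x\nu^{-t/2}$ is irreducible for all $t>0$.
Then every $B'_t$ is non-degenerate, on $V$ and hence on the finite-dimensional space $V^{K'}$ for each open subgroup $K'\subset K$.
On $V^{K'}$, and for $s$ near $t$, the form $B'_s$ is a non-zero real multiple of a form close to $B'_t$.
So its signature is locally constant up to sign.
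It follows that every $B'_t$ is definite, and that the matrix coefficients of $I(\pi,t)$ are bounded.
On the other hand, $(x\nu^{-t/2})(x\nu^{t/2})$ is a word of $I(\pi,t)$.
So the element $a$ of \ref{G: pairing} has an eigenvalue of absolute value $q^{nrt/2}$ on $\jac_{(r,r)}I(\pi,t)$.
By \ref{G: pairing}, some matrix coefficient is unbounded if $t>r$.
This contradiction proves the proposition. \qed

\section{Consequences of unitarity} \label{sec: unitary}

We now determine all adjacent pairs and the relations satisfied by formal characters.
The idea is to produce an irreducible representation of a larger group by unitary induction and to read off its Jacquet modules.
It is due to Lapid, M\'inguez and Tadi\'c \cite[Appendix A]{LM}; see also \cite{Tad}.

Define the \emph{exponent} $e(x)\in\mathbb R$ of a letter $x=[\rho]$ by requiring that a lift of $\varpi^nI$ act on $\rho$ by a scalar of absolute value $q^{-ne(x)}$.
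Thus $e(x\nu^s)=e(x)+s\deg x$ for real $s$, and $\rho$ is unitarizable if $e(x)=0$.
Extend $e$ additively to words.
If $u$ is a word of an irreducible $\tau$, then a lift of $\varpi^nI$ acts on $\tau$ by a scalar of absolute value $q^{-ne(u)}$.
Call a chain $u$ \emph{balanced} if $e(u)=0$ and every proper non-empty prefix of $u$ has positive exponent.
In this case $S(u)$ is unitarizable, by \ref{G: criterion}.

\begin{lemma} \label{lem: balanced}
If $u_1,\dots,u_k$ are balanced chains of strictly increasing lengths, then $S(u_1)\times\dots\times S(u_k)$ is irreducible.
\end{lemma}

\begin{proof}
The product is unitarizable, hence semisimple.
By \eqref{eq: sandwich}, each summand has the word $u_1\cdots u_k$.
It remains to see that only one interleaving spells this word.
In such an interleaving the initial $u_1$ is made up of prefixes of the $u_i$, whose exponents add up to $0$.
So each of these prefixes is empty or a whole chain.
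As $u_1$ is the shortest chain, it is the only one used.
Now proceed by induction on $k$.
\end{proof}

\begin{proposition} \label{prop: adjacent}
For every letter $x$ there is $s_x>0$ such that the letters adjacent to $x$ are exactly $x\nu^{s_x}$ and $x\nu^{-s_x}$.
We have $s_{x\nu^t}=s_{x^\vee}=s_x$.
\end{proposition}

\begin{proof}
We first show that adjacent letters $x,y$ differ by a real power of $\nu$.
After twisting and possibly exchanging them, we may assume that $e(x)=-e(y)\ge0$.
If $e(x)=0$, then $x\times y$ is semisimple and each summand has the word $xy$, which contradicts reducibility.
So $xy$ is balanced, and $S(xy)$ is isomorphic to its conjugate contragredient.
By Lemma \ref{lem: ch} this gives $y=\bar x^\vee$.
Writing $x=[\rho\nu^t]$ with $\rho$ unitary and $t$ real, we get $y=x\nu^{-2t}$.

Now let $e(x)=0$ and write $x_t=x\nu^t$.
Whether $x_s$ and $x_t$ are adjacent depends only on $\abs{s-t}$.
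In view of Proposition \ref{prop: exist}, we have to rule out that $x$ is adjacent to $x_s$ and $x_t$ for distinct $s,t>0$.
In that case Lemma \ref{lem: balanced} would give an irreducible representation with formal character
\[
(x_s\,x_0\,x_{-s})*(x_{s+t}\,x_t\,x_0\,x_{-t}\,x_{-s-t}).
\]
The adjacent letters $x_s$ and $x_{s+t}$ occur once each, and there are words beginning with $x_sx_{s+t}$ and with $x_{s+t}x_s$.
This contradicts Lemma \ref{lem: order}.
The last assertion follows from the invariance of adjacency.
\end{proof}

Let $\II$ be the two-sided ideal of $\mathbb Q\langle\CC\rangle$ generated by the Serre relations
\[
xy-yx\quad(x,y\text{ not adjacent}),\qquad xxy-2xyx+yxx\quad(x,y\text{ adjacent}).
\]

\begin{proposition} \label{prop: serre}
Let $\pi$ be a representation of $G_r$.
\begin{enumerate}
\item \label{serre: div}
For any letters $y_1,\dots,y_k$, the integer $\ch\pi(y_1^{m_1}\cdots y_k^{m_k})$ is divisible by $m_1!\cdots m_k!$.
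\item \label{serre: ideal}
$\ch\pi$ vanishes on $\II$.
\end{enumerate}
\end{proposition}

\begin{proof}
By part \ref{ch: local} of Lemma \ref{lem: ch}, the first assertion reduces to showing that an irreducible representation with word $x^m$ has formal character $m!\,x^m$.
Such a representation embeds in the $m$-fold product $x\times\dots\times x$, so we must show that this product is irreducible.
We may assume that $e(x)=0$.
Put $x_j=x\nu^{js_x}$ and apply Lemma \ref{lem: balanced} to the chains $x_ix_{i-1}\cdots x_{-i}$, $0\le i<m$.
The letter $x_j$ occurs in $m_j=m-\abs j$ of them.
The word $\prod_jx_j^{m_j}$, with $j$ decreasing, has coefficient $\prod m_j!$ in their shuffle product.
Cut it into the pieces $x_j^{m_j}$.
We obtain irreducible $\tau_j$ with $\ch\tau_j=c_jx_j^{m_j}$ and $c_j\le m_j!$.
By \eqref{eq: disjoint}, $\prod c_j=\prod m_j!$.
Hence $c_0=m!$, and $\tau_0$ is the whole product $x\times\dots\times x$.

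In the same way, the second assertion reduces to showing that the formal character of an irreducible $\sigma$ vanishes on the generators of $\II$.
We know this for those of the first kind.
So let $\sigma$ have content $\{x,x,y\}$, with $x,y$ adjacent and $e(x)=0$.

We claim that no representation has formal character $xyx$.
Such a representation would be irreducible.
By cutting and \eqref{eq: sandwich}, it would be a proper subrepresentation of both $x\times S(yx)$ and $S(xy)\times x$.
So it is enough to show that one of these two products is irreducible.
By Lemma \ref{lem: balanced} there is an irreducible representation with formal character
\[
x*(x_1\,x\,x_{-1})=x\,x_1\,x\,x_{-1}+2\,x_1\,x\,x\,x_{-1}+x_1\,x\,x_{-1}\,x.
\]
If $y=x_1$, cut off the last letter of $x_1xxx_{-1}$.
By \eqref{eq: disjoint} we get an irreducible $\tau$ with $\ch\tau=xyx+2yxx=x*(yx)$.
Cut its word $xyx$ after the first letter.
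As $xxy$ is not a word of $\tau$, we find that $\tau\hookrightarrow x\times S(yx)$, and this is an equality by formal characters.
If $y=x_{-1}$, cut off the first letter of $x_1xxx_{-1}$ instead.
This gives $\ch\tau=2xxy+xyx$, and likewise $\tau\simeq S(xy)\times x$.
The claim follows.

Any word of $\sigma$ can be cut into the letter $x$ and a piece $xy$ or $yx$.
So $\sigma$ embeds in a product $\Pi$ whose formal character is $xyx+2xxy$ or $xyx+2yxx$.
By the first assertion, the coefficients of $xxy$ and $yxx$ in $\ch\sigma$ are even.
If $\sigma\ne\Pi$, then $\sigma$ or $\Pi/\sigma$ would therefore have formal character $xyx$.
Hence $\sigma=\Pi$, and $\ch\sigma$ vanishes on $xxy-2xyx+yxx$.
\end{proof}

\section{Segments, largest words and classification} \label{sec: class}

\subsection{Segments}

By Proposition \ref{prop: adjacent}, $\CC$ is the disjoint union of the \emph{lines} $\{x\nu^{js_x}:j\in\mathbb Z\}$.

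\begin{definition}
A \emph{segment} is a non-empty set of letters $\Delta=\{x_1,\dots,x_l\}$ with $x_{i+1}=x_i\nu^{s_{x_i}}$.
For compatible $\omega$, let $Z(\Delta)_\omega$ and $L(\Delta)_\omega$ be the socle and the cosocle of $(x_1\times\dots\times x_l)_\omega$.
Two segments $\Delta,\Delta'$ are \emph{linked} if $\Delta\cup\Delta'$ is a segment different from both.
If moreover the letter of least exponent in $\Delta\cup\Delta'$ lies in $\Delta$, then $\Delta$ \emph{precedes} $\Delta'$.
A \emph{multisegment} is a finite multiset $\m=\Delta_1+\dots+\Delta_k$ of segments.
We put $\Delta^\vee=\{x^\vee:x\in\Delta\}$ and $\m^\vee=\sum\Delta_i^\vee$.
\end{definition}

Since letters are weak equivalence classes, our segments and multisegments are the weak equivalence classes of those of \cite{KLZ}.
Our terms ``linked'' and ``precedes'' correspond to ``weakly linked'' and ``weakly precedes'' there.

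To treat $Z$ and $L$ together, fix a sign $\eta$.
Choose a total order on $\CC$ in which each line is an interval and $\eta e$ increases along it.
The letters adjacent to $x$ are then its predecessor $x^-$ and its successor $x^+$.
We identify a segment with the word that lists its letters in increasing order, and write $[a,b]$ for the segment with first letter $a$ and last letter $b$.
This word is a chain, and the two meanings of $\Delta^\vee$ agree.
By Corollary \ref{cor: chain},
\[
S(\Delta)=Z(\Delta)\ \text{ if }\eta=1,\qquad S(\Delta)=L(\Delta)\ \text{ if }\eta=-1.
\]

\subsection{Standard words}

Order words lexicographically, a proper prefix being smaller.
Thus $[a,b]<[c,d]$ if $a<c$, or if $a=c$ and $b<d$.
For $\m=\Delta_1+\dots+\Delta_k$ with $\Delta_1\ge\dots\ge\Delta_k$, put
\[
w(\m)=\Delta_1\cdots\Delta_k,\qquad f_\m=\Delta_1*\dots*\Delta_k,\qquad\Sigma(\m)_\omega=(S(\Delta_1)\times\dots\times S(\Delta_k))_\omega,
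\]
so that $\ch\Sigma(\m)_\omega=f_\m$.
The words $w(\m)$ are called \emph{standard}.
Any word splits into segments if we cut after each letter $b$ that is not followed by $b^+$.
For $w(\m)$ this recovers the $\Delta_i$, so $w(\m)$ determines $\m$.

The next lemma, and the first part of the one after it, are type $A$ cases of known facts about Lyndon words \cite{LR,Lec}.
We include direct proofs.

\begin{lemma} \label{lem: largest}
Let $f\ne0$ be a linear combination of words of the same length that vanishes on $\II$.
Then the largest word of $f$ is standard.
\end{lemma}

\begin{proof}
Write $\br gh=gh-hg$, and define $E_{a,a}=a$ and $E_{a,b^+}=\br{E_{a,b}}{b^+}$.
Then $E_{a,b}$ is the word $[a,b]$ plus a combination of larger words.
We first show that, modulo $\II$,
\begin{equation} \label{eq: commute}
E_{a,b}\text{ commutes with every letter $c$ of $[a,b]$, provided that }a<b.
\end{equation}
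Non-adjacent letters commute, so the Jacobi identity gives $E_{a,b}\equiv\br a{E_{a^+,b}}$.
If $b>c^+$ or $a<c^-$, we may therefore remove that end letter and use induction.
If $[a,b]$ has two letters, \eqref{eq: commute} is a Serre relation.
There remains the case $a=c^-$, $b=c^+$.
The derivation $D=\br c{\cdot}$ satisfies $D^2a\equiv D^2b\equiv0$.
Hence $0\equiv D^2\br ab\equiv2\br{Da}{Db}$.
As $E_{a,b}=-\br{Da}b$, we get $DE_{a,b}\equiv0$.

Now split a non-standard word $w$ into segments as above.
Two consecutive ones satisfy $[a,b]<[c,d]$, with $c\ne b^+$.
In each of the three possible cases, the element $R$ below lies in $\II$, by the definition of $\II$ or by \eqref{eq: commute}.
\[
\begin{array}{c|c|c}
\text{case}&R&\text{smallest word of }R\\\hline
c>b^+&\br bc&b\,c\\
a<c\le b&\br{E_{a,b}}c&[a,b]\,c\\
a=c,\ b<d&\br{E_{a,b}}{E_{a,d}}&[a,b]\,[a,d]
\end{array}
\]
The smallest word has coefficient $1$ and is a factor of $w$.
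So $\II$ contains an element that is $w$ plus a combination of larger words.
Since $f$ vanishes on it, $w$ cannot be the largest word of $f$.
\end{proof}

\begin{lemma} \label{lem: shuffle}
Let $\m!$ be the product of the factorials of the multiplicities of the segments in $\m$.
\begin{enumerate}
\item \label{sh: top} The largest word of $f_\m$ is $w(\m)$, and its coefficient is $\m!$.
\item \label{sh: unlinked} If no two segments of $\m$ are linked, then $f_\m$ contains no other standard word.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_1=[a,b]$ be the largest segment.
All segments of $\m$ begin with a letter $\le a$, and those that begin with $a$ are prefixes of $\Delta_1$.
So an interleaving that is $\ge w(\m)$ must start by running through one whole copy of $\Delta_1$.
Part \ref{sh: top} follows by induction.

For a segment $\Gamma=[c,d]$, let $N_\m(\Gamma)$ be the number of segments of $\m$ that contain $\Gamma$.
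These numbers determine $\m$, by descending induction on the length.
Suppose that an interleaving of the $\Delta_i$ spells $w(\n)$.
If $\Delta_i\supset\Gamma$, the letter $d$ of $\Delta_i$ lands in a segment of $\n$ that comes no earlier than the one in which its letter $c$ lands.
That segment thus begins with a letter $\le c$, and so it contains $\Gamma$.
Different $i$ give different segments of $\n$, since $d$ occurs at most once in a segment.
Hence for each $x\in\Gamma$,
\[
N_\m(\Gamma)\le N_\n(\Gamma)\le N_\n(\{x\})=N_\m(\{x\}).
\]
Now assume that no two segments of $\m$ are linked, and consider those that do not contain $\Gamma$.
Their distinct maximal members are disjoint and separated by gaps, so they do not cover $\Gamma$.
For an uncovered $x\in\Gamma$ we have $N_\m(\{x\})=N_\m(\Gamma)$.
Therefore $N_\n=N_\m$, and $\n=\m$.
\end{proof}

\subsection{Products of segments}

\begin{lemma} \label{lem: embed}
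The largest word of any $\pi\in\Irr(G_r)$ is a standard word $w(\m)=\Delta_1\cdots\Delta_k$.
With $\omega=\omega_\pi$, we have
\[
\pi\hookrightarrow\Sigma(\m)_\omega\qquad\text{and}\qquad
\pi^\vee\hookrightarrow(S(\Delta_k^\vee)\times\dots\times S(\Delta_1^\vee))_{\omega^{-1}}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{prop: serre} and Lemma \ref{lem: largest}.
A segment is the smallest of its rearrangements.
So no other word of $\pi$ arises from $w(\m)$ by rearranging letters within the $\Delta_i$.
Cut $w(\m)$ into the $\Delta_i$.
The lower bound in \eqref{eq: sandwich} shows that the only word of the factor $\tau_i$ is $\Delta_i$, so that $\tau_i=S(\Delta_i)$.
By part \ref{ch: dual} of Lemma \ref{lem: ch}, the same argument applies to the word $\Delta_k^\vee\cdots\Delta_1^\vee$ of $\pi^\vee$.
\end{proof}

\begin{proposition} \label{prop: unlinked}
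Suppose that no two segments of $\m$ are linked.
If $\tau$ is irreducible and all its words occur in $f_\m$, then $\tau\simeq\Sigma(\m)_{\omega_\tau}$.
In particular, $\Sigma(\m)_\omega$ is irreducible.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem: shuffle} and \ref{lem: embed}, the largest word of $\tau$ is $w(\m)$ and $\tau\hookrightarrow\Sigma(\m)_{\omega_\tau}$.
Choose $0<t\le1$ such that $w(\m)$ does not occur in $\ch\tau-tf_\m$.
This difference vanishes on $\II$ and contains no standard word, so it is zero by Lemma \ref{lem: largest}.
Let $x_1^{m_1}\cdots x_l^{m_l}$, with $x_1<\dots<x_l$, be the non-decreasing rearrangement of $w(\m)$.
Its coefficient in $f_\m$ is $\prod m_i!$, and by Proposition \ref{prop: serre} its coefficient in $\ch\tau$ is a multiple of this number.
Hence $t=1$.
\end{proof}

\begin{corollary} \label{cor: group}
Divide a sequence of segments $\Delta_1,\dots,\Delta_k$ into consecutive groups $\m_1,\dots,\m_l$, none of which contains two linked segments.
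Then
\[
(S(\Delta_1)\times\dots\times S(\Delta_k))_\omega\simeq(\Sigma(\m_1)\times\dots\times\Sigma(\m_l))_\omega.
\]
\end{corollary}

\begin{proof}
Induce $(S(\Delta_1)\otimes\dots\otimes S(\Delta_k))_\omega$ to the Levi subgroup whose blocks correspond to the groups.
The result $\Pi$ has formal character $f_{\m_1}\cdots f_{\m_l}$.
By Proposition \ref{prop: unlinked}, an irreducible subrepresentation of $\Pi$ must be $(\Sigma(\m_1)\otimes\dots\otimes\Sigma(\m_l))_\omega$.
This has the same formal character as $\Pi$, so it equals $\Pi$.
Now induce in stages.
\end{proof}

\subsection{Classification}

We arrive at the main theorem of \cite{KLZ}.

\begin{theorem} \label{thm: main}
Let $\m=\Delta_1+\dots+\Delta_k$ be a multisegment, enumerated so that $\Delta_i$ does not precede $\Delta_j$ for $i<j$.
Such an enumeration exists.
For a compatible character $\omega$, put
\[
\zeta(\m)_\omega=(Z(\Delta_1)\times\dots\times Z(\Delta_k))_\omega,\qquad
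\lambda(\m)_\omega=(L(\Delta_1)\times\dots\times L(\Delta_k))_\omega.
\]
\begin{enumerate}
\item The isomorphism classes of $\zeta(\m)_\omega$ and $\lambda(\m)_\omega$ are independent of the enumeration.
\item The socle $Z(\m)_\omega$ of $\zeta(\m)_\omega$ and the cosocle $L(\m)_\omega$ of $\lambda(\m)_\omega$ are irreducible.
Each has multiplicity one in the corresponding Jordan--H\"older series.
\item $Z(\m)_\omega^\vee\simeq Z(\m^\vee)_{\omega^{-1}}$ and $L(\m)_\omega^\vee\simeq L(\m^\vee)_{\omega^{-1}}$.
\item Both $(\m,\omega)\mapsto Z(\m)_\omega$ and $(\m,\omega)\mapsto L(\m)_\omega$ are bijections from the compatible pairs onto the isomorphism classes of genuine irreducible representations of the groups $G_r$.
The central character of the image is $\omega$.
They induce bijections between multisegments and weak equivalence classes of irreducible representations.
\end{enumerate}
\end{theorem}

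\begin{proof}
The case of the empty multisegment and $r=0$ is trivial.
We first work with either sign $\eta$.
Call an enumeration \emph{good} if $\Delta_i>\Delta_j$ whenever $i<j$ and the two segments are linked.
The non-increasing enumeration is good.

\emph{Independence of the enumeration.}
If $\Delta_i<\Delta_{i+1}$ in a good enumeration, these two segments are not linked.
Exchanging them gives a good enumeration, and by Corollary \ref{cor: group} the product of the $S(\Delta_j)$ is unchanged.
Finitely many exchanges lead to the non-increasing enumeration.
So every good enumeration gives the product $\Sigma(\m)_\omega$.

\emph{The socle.}
Apply Corollary \ref{cor: group} to $\Sigma(\m)_\omega$, grouping equal segments together.
By \eqref{eq: sandwich} and Lemma \ref{lem: shuffle}, any non-zero subrepresentation $\tau$ satisfies
\[
\ch\tau(w(\m))\ge\m_1!\cdots\m_l!=\m!=f_\m(w(\m)).
\]
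So an irreducible subrepresentation accounts for all occurrences of $w(\m)$.
Hence the socle $S(\m)_\omega$ of $\Sigma(\m)_\omega$ is irreducible and has multiplicity one.
Its largest word is $w(\m)$.

\emph{Bijectivity.}
The largest word of $S(\m)_\omega$ determines $\m$, and its central character is $\omega$.
Conversely, by Lemma \ref{lem: embed}, every irreducible $\pi$ has some $w(\m)$ as its largest word and is then isomorphic to $S(\m)_{\omega_\pi}$.
Twisting by $X$ preserves words and, by Lemma \ref{lem: twist}, permutes the compatible $\omega$ transitively.
So for fixed $\m$ the $S(\m)_\omega$ form one weak equivalence class.

\emph{The contragredient.}
If $\Delta>\Delta'$ are linked, then $\Delta'^\vee>\Delta^\vee$.
So for $\Delta_1\ge\dots\ge\Delta_k$ the enumeration $\Delta_k^\vee,\dots,\Delta_1^\vee$ of $\m^\vee$ is good.
Lemma \ref{lem: embed} now embeds $S(\m)_\omega^\vee$ in $\Sigma(\m^\vee)_{\omega^{-1}}$, whence $S(\m)_\omega^\vee\simeq S(\m^\vee)_{\omega^{-1}}$.

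For $\eta=1$, the good enumerations are exactly those in the statement.
Thus $\zeta(\m)_\omega\simeq\Sigma(\m)_\omega$ and $Z(\m)_\omega\simeq S(\m)_\omega$, which proves the assertions about $Z$.
For $\eta=-1$, an enumeration $\Delta_1,\dots,\Delta_k$ is as in the statement exactly when $\Delta_1^\vee,\dots,\Delta_k^\vee$ is good.
Thus $\lambda(\m)_\omega$ is the contragredient of $\Sigma(\m^\vee)_{\omega^{-1}}$.
Its cosocle is $S(\m^\vee)_{\omega^{-1}}^\vee\simeq S(\m)_\omega$, with multiplicity one.
This proves the assertions about $L$.
\end{proof}

\begin{remark}
The paper \cite{KLZ} also proves results that are not part of the classification, notably the equivalence of categories behind the tensor product and the exact residue of the intertwining operator for square-integrable $\rho$.
Our argument avoids these results and does not reprove them.
As in \cite{KLZ}, the value of $s_x$ is not determined.
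\end{remark}

\end{document}
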